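\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cmp}[1]{\langle #1\rangle}
\newcommand{\SeSp}{\mathbf{SeSp}_2^{comp}}
\newcommand{\UBicat}{\mathbf{UBicat}}
\newcommand{\B}{\mathscr{B}}

\begin{document}
\title{Homotopy Bicategories from Relative Composites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Rom\"o's theorem that a Reedy fibrant $2$-fold Segal space with chosen sections of its Segal maps has an unbiased homotopy bicategory, functorially in all maps, whether or not they respect the sections. The proof uses a single operation, the composite of a string of $2$-morphisms relative to a simplex. The associators and compositors are explicit instances of this operation, and the coherence axioms follow from three rewriting rules. We obtain exactly Rom\"o's functor, together with its independence of the sections up to an isomorphism fixing all cells. As an example, we compute the associators of the fundamental bigroupoid of a space.
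\end{abstract}

\section{Introduction}

A higher category can be described in two ways. An algebraic description names its composites and coherence cells and lists their axioms. A homotopical description only requires each composable diagram to have a contractible space of composites. To pass from the second description to the first, one has to make choices and then show that the axioms hold.

The first instance of this passage is the homotopy category $h_1(A)$ of a Segal space $A$, where the choices disappear on taking path components. In the homotopy bicategory of a $2$-fold Segal space they remain visible. This case is of interest in extended topological field theory, where cobordisms are organized both into $2$-fold Segal spaces and into bicategories.

In this paper, we give a new proof of the main theorem of Rom\"o \cite{Romo}, which provides a functor
\[
h_2:\SeSp\longrightarrow\UBicat .
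\]
An object of the domain is a Reedy fibrant $2$-fold Segal space $X$ with a section $\mu_n$ of each Segal map, and morphisms need not preserve the sections. The codomain consists of unbiased bicategories, which have a composition of every arity, and pseudofunctors. The hom-categories of $h_2(X,\mu)$ are the homotopy categories of the mapping spaces of $X$. The composite $\cmp f$ of a string $f=(f_1,\dots,f_n)$ is the long edge of the simplex $\mu_n f$. The full statement is Theorem~\ref{thm:main} with Corollary~\ref{cor:choice}.

The proof runs as follows. Suppose that $u$ is any $n$-simplex and that $a$ is a string of $2$-morphisms from $f$ to the spine of $u$. Then $a$ extends uniquely to a morphism $\mu_n f\to u$. We call the long edge of this extension the \emph{relative composite} $\{a\}$. Composites $\cmp b$ of $2$-morphisms, associators $\gamma$ and the compositors $\pi$ of a map $F$ act on it by the rules
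\[
\{a\}\cdot\cmp b=\{a\cdot b\},\qquad
\{a\}\cdot\gamma=\{\{a^1\},\dots,\{a^n\}\},\qquad
F\{a\}\cdot\pi=\{Fa\},
\]
where $a^1,\dots,a^n$ are the blocks into which $\gamma$ divides $a$. The identity of $\cmp f$ is itself a relative composite, so the rules evaluate both sides of each axiom, and the two results are the same expression.

\subsection{Previous Constructions}

Rom\"o's construction implements a proposal of Calaque, Johnson-Freyd and Scheimbauer \cite{CS,JFS}, and his proof works at the level of spaces. It attaches a simplicial set to each bracketing, produces homotopies by lifting, compares them by globular $2$-homotopies, and shows that they compose operadically. We use his definitions but none of his results.

A shorter route can be assembled from older work, which is the closest to ours. Tamsamani \cite[Th\'eor\`eme 1.4.2]{Tam} associates a classical bicategory to a simplicial object in $\mathbf{Cat}$ whose category of objects is discrete and whose Segal maps are equivalences. Porter \cite[\S6]{Porter} discusses this proof and suggests that it could be shortened. Lack and Paoli \cite[\S7]{LP} make the construction functorial. Campbell \cite[\S6]{Campbell} combines it with levelwise homotopy categories to obtain the homotopy bicategory of a $2$-quasi-category. To reach Rom\"o's theorem this way, one would still have to pass from classical to unbiased bicategories by \cite[Theorem 1.3.1]{LeinsterThesis}, and then identify the resulting $n$-ary composites coherently with those given by the $\mu_n$. In the one-object case, Leinster \cite[\S3.3]{LeinsterBook} outlines a direct unbiased construction from adjoint equivalences, attributing coherence to the triangle identities; see also \cite[\S3]{LeinsterMonoids}.

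From these sources we take the levelwise use of $h_1$ and the idea of comparing bracketings inside one simplex, and we claim no novelty for the coherence cells themselves. Deducing coherence from a universal property is also a familiar strategy, for instance from Hermida's representable multicategories \cite{Hermida}. Our contribution is the verification by the three rules above, which we have not found in the literature. Because the rules hold for an arbitrary simplex and an arbitrary string, they can be substituted into one another. They then give naturality, associativity, the pseudofunctor axiom and functoriality, in all arities at once. No pasting diagrams, inverse cells, coherence theorem or transport of structure are needed, and identity $1$-morphisms need no separate argument. The outside inputs are elementary properties of Reedy fibrations and the existence of $h_1$.

\tableofcontents

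\section{2-fold Segal Spaces}

This section contains all the homotopy theory in the proof. Its outcome is Proposition~\ref{prop:C}.

\subsection{Reedy Fibrations}

For a simplicial object $A$ and a finite simplicial set $K$, put $A_K=\lim_{\Delta[m]\to K}A_m$. Let $Sp(n)\subseteq\Delta[n]$ be the spine, with $Sp(0)=\Delta[0]$. Restriction to the spine is the \emph{Segal map}
\[
S:A_n\longrightarrow A_{Sp(n)}=A_1\times_{A_0}\dots\times_{A_0}A_1,
\]
which is the identity for $n\le1$. For $0\le i_0\le\dots\le i_m\le n$, we write $u\mapsto u_{i_0\dots i_m}$ for the corresponding map $A_n\to A_m$. Thus $Su=(u_{01},\dots,u_{n-1,n})$. We call $u_{0n}$ the \emph{long edge} of $u$; it is degenerate when $n=0$.

We use the following standard fact about simplicial objects in a model category.
\begin{itemize}
\item[$(*)$] If $p:A\to B$ is a Reedy fibration and $K\subseteq L$ are finite simplicial sets, then $A_L\to A_K\times_{B_K}B_L$ is a fibration. It is trivial if $p$ is a levelwise weak equivalence.
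\end{itemize}
For $\partial\Delta[m]\subseteq\Delta[m]$, this is the description of Reedy fibrations and trivial fibrations \cite[\S15.3]{Hirschhorn}. The general case follows by attaching one simplex at a time. We give simplicial spaces, that is, simplicial objects in $\mathbf{sSet}$, the Reedy model structure.

\subsection{Segal Spaces}

A \emph{Segal space} is a Reedy fibrant simplicial space $A$ whose Segal maps are weak equivalences. For vertices $a,a'$ of $A_0$, let $A(a,a')$ be the fibre of $A_1\to A_0\times A_0$ over $(a,a')$. Rezk \cite[\S5]{Rezk} constructs a category $h_1(A)$, functorial in $A$, whose objects are the vertices of $A_0$ and whose hom-sets are the sets $\pi_0A(a,a')$. The functor $h_1$ preserves finite products, because vertices, fibres and $\pi_0$ do.

\begin{lemma}\label{lem:fib}
Let $p:A\to B$ be a Reedy fibration between Segal spaces.
\begin{enumerate}
\item The fibre $P$ of $p$ over a vertex of $B_0$ is a Segal space.
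\item If $p$ is a trivial fibration, then $h_1(p)$ is fully faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $P\to *$ is a pullback of $p$, so $P$ is Reedy fibrant. The spaces $P_m$ and $P_{Sp(m)}$ are fibres of $A_m\to B_m$ and $A_{Sp(m)}\to B_{Sp(m)}$, which are Kan fibrations by $(*)$. The Segal maps of $A$ and $B$ are weak equivalences between the total spaces and between the bases. Since $\mathbf{sSet}$ is right proper, they induce a weak equivalence of fibres.

(2) The map $A(a,a')\to B(pa,pa')$ is a pullback of $A_1\to A_0^2\times_{B_0^2}B_1$, which is a trivial Kan fibration by $(*)$.
\end{proof}

\subsection{2-fold Segal Spaces and Composition}

\begin{definition}
A \emph{$2$-fold Segal space} is a Reedy fibrant simplicial object $X$ in simplicial spaces such that each $X_n$ is a Segal space, each Segal map $X_n\to X_{Sp(n)}$ is a levelwise weak equivalence, and $X_0$ is essentially constant.
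\end{definition}

The last condition says that the degeneracies $X_{0,0}\to X_{0,m}$ are weak equivalences; we will not need it. By $(*)$, the Segal maps of $X$ are trivial fibrations. They have sections, since every simplicial space is cofibrant.

\begin{definition}
The category $\SeSp$ has as objects the pairs $(X,\mu)$, where $X$ is a $2$-fold Segal space and $\mu=(\mu_n)_{n\ge0}$ is a family of sections of its Segal maps. A morphism $(X,\mu)\to(Y,\nu)$ is any map $X\to Y$.
\end{definition}

The \emph{objects} of $X$ are the vertices of $X_{0,0}$. For a tuple $x=(x_0,\dots,x_n)$ of objects, let $X_n^x$ be the fibre over $x$ of the map $X_n\to X_0^{n+1}$ that takes vertices. This map is a Reedy fibration by $(*)$, so $X_n^x$ is a Segal space by Lemma~\ref{lem:fib}. Write $X(x,y)=X_1^{(x,y)}$, and put
\[
C_n=C_n(X)=\coprod_{x_0,\dots,x_n}h_1(X_n^x),
\qquad
C^{(n)}=\coprod_{x_0,\dots,x_n}\ \prod_{i=1}^n h_1\big(X(x_{i-1},x_i)\big).
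\]

\begin{proposition}\label{prop:C}
The categories $C_n$ form a simplicial object in $\mathbf{Cat}$, functorially in $X$, and $C_0$ is the discrete category of objects of $X$. The Segal map $S:C_n\to C_{Sp(n)}=C^{(n)}$ is fully faithful. Each section $\mu_n$ induces a functor $\mu:C^{(n)}\to C_n$ with $S\mu=1$.
\end{proposition}

\begin{proof}
A map $\theta:[m]\to[n]$ carries $X_n^x$ to $X_m^{x\theta}$, a map $F:X\to Y$ carries $X_n^x$ to $Y_n^{Fx}$, and each $X_0^x$ is a point. This gives the first assertion and the identification $C_{Sp(n)}=C^{(n)}$. The Segal map of $X$ lies over $X_0^{n+1}$, and hence so does its section $\mu_n$. On the fibres over $x$ we obtain a trivial fibration
\[
X_n^x\longrightarrow\prod_{i=1}^nX(x_{i-1},x_i)
\]
with a section. Now apply $h_1$ and Lemma~\ref{lem:fib}(2), and take the coproduct over $x$.
\end{proof}

\section{Unbiased Bicategories}

We recall the definitions of \cite[\S1.2]{LeinsterThesis}. Given a set of objects and categories $\B(x,y)$, put
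\[
\B^{(r)}=\coprod_{x_0,\dots,x_r}\ \prod_{i=1}^r\B(x_{i-1},x_i).
\]
The objects of $\B^{(r)}$ are \emph{strings} of $1$-morphisms of length $r$, and its morphisms are strings of $2$-morphisms. A string of length $0$ is just an object. We write composition in these categories with a dot, from right to left.

A \emph{division} of a string $f$ of length $r$ is a sequence $0=j_0\le j_1\le\dots\le j_n=r$. Its \emph{blocks} are the strings $f^i=(f_{j_{i-1}+1},\dots,f_{j_i})$, of lengths $k_i=j_i-j_{i-1}$. Blocks may be empty.

\begin{definition}
An \emph{unbiased bicategory} $\B$ consists of a set of objects, categories $\B(x,y)$, functors
\[
\cmp{-}:\prod_{i=1}^r\B(x_{i-1},x_i)\to\B(x_0,x_r)\qquad(r\ge0),
\]
natural isomorphisms $\gamma:\cmp{\cmp{f^1},\dots,\cmp{f^n}}\to\cmp f$ for all divisions (the \emph{associators}), and natural isomorphisms $\iota:g\to\cmp g$ for single $1$-morphisms $g$ (the \emph{unitors}). There are two axioms.
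\begin{itemize}
\item[\rm(A)] Divide $f$ into blocks $f^1,\dots,f^n$, with associator $\gamma_1$. Divide each $f^p$ into blocks $f^{pq}$, with associator $\gamma^p$. Let $\gamma_2$ be the associator for the division of $f$ into all the $f^{pq}$. Let $\gamma_3$ be the associator for the string of all the $\cmp{f^{pq}}$, divided according to $p$. Then
\[
\gamma_1\cdot\cmp{\gamma^1,\dots,\gamma^n}=\gamma_2\cdot\gamma_3 .
\]
\item[\rm(U)] For the division of $f$ into one block, $\gamma\cdot\iota=1_{\cmp f}$. For the division into blocks of length one, $\gamma\cdot\cmp{\iota,\dots,\iota}=1_{\cmp f}$.
\end{itemize}
\end{definition}

\begin{definition}
A \emph{pseudofunctor} $F:\B\to\B'$ consists of a map on objects, functors $\B(x,y)\to\B'(Fx,Fy)$, and natural isomorphisms $\pi_f:\cmp{Ff}\to F\cmp f$ for strings of all lengths (the \emph{compositors}). These satisfy $\pi_g\cdot\iota=F\iota$ for strings $g$ of length one, and, for every division of a string $f$,
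\begin{equation}\tag{P}
F\gamma\cdot\pi_{(\cmp{f^1},\dots,\cmp{f^n})}\cdot\cmp{\pi_{f^1},\dots,\pi_{f^n}}=\pi_f\cdot\gamma .
\end{equation}
\end{definition}

Small unbiased bicategories and pseudofunctors form the category $\UBicat$. The composite $GF$ has compositors $G\pi^F_f\cdot\pi^G_{Ff}$, and an identity pseudofunctor has identity compositors.

\section{Relative Composites}

Fix $(X,\mu)\in\SeSp$, and let $C$ be as in Proposition~\ref{prop:C}. For an object or morphism $f$ of $C^{(n)}$, put
\[
\cmp f=(\mu f)_{0n}.
\]
This defines a functor $C^{(n)}\to C_1$. It is the identity for $n=1$, and it sends an object of $X$ to its degenerate edge for $n=0$.

\begin{definition}
Let $u$ be an object of $C_n$ and let $a:f\to Su$ be a morphism of $C^{(n)}$. Since $S$ is fully faithful and $S\mu f=f$, there is a unique $\tilde a:\mu f\to u$ with $S\tilde a=a$. The \emph{composite of $a$ relative to $u$} is its long edge
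\[
\{a\}_u=\tilde a_{0n}:\cmp f\longrightarrow u_{0n}.
\]
\end{definition}

\begin{lemma}\label{lem:rules}
Let $a:f\to Su$ and $b:e\to f$ be morphisms of $C^{(n)}$, and let $t:u\to v$ be a morphism of $C_n$. Then
\begin{align}
\{b\}_{\mu f}&=\cmp b,\quad\text{and in particular}\quad\{1\}_{\mu f}=1,\tag{R0}\\
\{a\}_u\cdot\cmp b&=\{a\cdot b\}_u,\tag{R1}\\
t_{0n}\cdot\{a\}_u&=\{St\cdot a\}_v.\tag{R2}
\end{align}
Moreover, $\{a\}_u$ is invertible if $a$ is. It equals $a$ if $n=1$, and it is an identity if $n=0$.
\end{lemma}

\begin{proof}
The morphisms $\mu b$, $\tilde a\cdot\mu b$ and $t\cdot\tilde a$ have spines $b$, $a\cdot b$ and $St\cdot a$. They are therefore the lifts that define $\{b\}_{\mu f}$, $\{a\cdot b\}_u$ and $\{St\cdot a\}_v$, and we take long edges. For the last assertions, a fully faithful functor reflects isomorphisms, $S$ is the identity of $C_1$ for $n=1$, and $C_0$ is discrete.
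\end{proof}

\begin{notation}
Given a division $0=j_0\le\dots\le j_n=r$ and an object or morphism $u$ of $C_r$, put
\[
u^i=u_{j_{i-1},\,j_{i-1}+1,\,\dots,\,j_i}\in C_{k_i},\qquad u^\circ=u_{j_0j_1\dots j_n}\in C_n .
\]
\end{notation}

The simplicial identities give
\begin{equation}\label{eq:faces}
S(u^i)=(Su)^i,\qquad S(u^\circ)=\big((u^1)_{0k_1},\dots,(u^n)_{0k_n}\big),\qquad (u^\circ)_{0n}=u_{0r}.
\end{equation}
So for $a:f\to Su$ we can form the nested relative composite
\[
\big\{\{a^1\}_{u^1},\dots,\{a^n\}_{u^n}\big\}_{u^\circ}:\cmp{\cmp{f^1},\dots,\cmp{f^n}}\longrightarrow u_{0r}.
\]

\section{Homotopy Unbiased Bicategories}

\begin{definition}\label{def:h2}
The \emph{homotopy bicategory} $h_2(X,\mu)$ has the objects of $X$, the hom-categories $h_1(X(x,y))$, the composition functors $\cmp-$, and identity unitors. The associator for a division of a string $f$ is
\[
\gamma=\big\{\{1\}_{u^1},\dots,\{1\}_{u^n}\big\}_{u^\circ},\qquad\text{where } u=\mu f.
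\]
\end{definition}

The target of $\gamma$ is $u_{0r}=\cmp f$, and $\gamma$ is invertible by Lemma~\ref{lem:rules}.

\begin{lemma}\label{lem:gamma}
For every division of $f$, every object $v$ of $C_r$ and every $a:f\to Sv$,
\begin{equation}\tag{R3}
\{a\}_v\cdot\gamma=\big\{\{a^1\}_{v^1},\dots,\{a^n\}_{v^n}\big\}_{v^\circ}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u=\mu f$ and $t=\tilde a:u\to v$, so that $\{a\}_v=(t^\circ)_{0n}$ and $St^i=a^i$. Using \eqref{eq:faces}, apply (R2) first to $t^\circ$ and then to each $t^i$:
\[
(t^\circ)_{0n}\cdot\big\{\dots,\{1\}_{u^i},\dots\big\}_{u^\circ}
=\big\{\dots,(t^i)_{0k_i}\cdot\{1\}_{u^i},\dots\big\}_{v^\circ}
=\big\{\dots,\{a^i\}_{v^i},\dots\big\}_{v^\circ}.\qedhere
\]
\end{proof}

\subsection{Coherence Conditions}

\begin{theorem}\label{thm:bicat}
For every $(X,\mu)\in\SeSp$, the data $h_2(X,\mu)$ form an unbiased bicategory.
\end{theorem}

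\begin{proof}
\emph{Naturality.} Let $b:f\to g$ and $v=\mu g$. By (R0), (R3) and two uses of (R1),
\[
\cmp b\cdot\gamma
=\big\{\dots,\{b^i\}_{v^i},\dots\big\}_{v^\circ}
=\big\{\dots,\{1\}_{v^i}\cdot\cmp{b^i},\dots\big\}_{v^\circ}
=\gamma\cdot\cmp{\dots,\cmp{b^i},\dots}.
\]

\emph{Axiom {\rm(A)}.} Let $u=\mu f$ and $a=1_f$, so that $\{a\}_u=1$. We omit the subscripts on braces: each pair carries the restriction of $u$ to the endpoints of its entries. By (R3), (R1) and (R3),
\begin{align*}
\{a\}\cdot\gamma_1\cdot\cmp{\dots,\gamma^p,\dots}
&=\{\dots,\{a^p\},\dots\}\cdot\cmp{\dots,\gamma^p,\dots}\\
&=\{\dots,\{a^p\}\cdot\gamma^p,\dots\}
=\{\dots,\{\dots,\{a^{pq}\},\dots\},\dots\}.
\end{align*}
Applying (R3) first to $a$ and then to the string of all the $\{a^{pq}\}$ gives
\[
\{a\}\cdot\gamma_2\cdot\gamma_3
=\{\dots,\{a^{pq}\},\dots\}\cdot\gamma_3
=\{\dots,\{\dots,\{a^{pq}\},\dots\},\dots\}.
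\]
The omitted subscripts agree because $C$ is a simplicial object. In both results, the innermost braces carry the restrictions of $u$ to the vertices of the $f^{pq}$. The $p$-th middle pair carries the restriction to the endpoints of $f^{p1},f^{p2},\dots$, and the outer pair carries the restriction to the endpoints of $f^1,\dots,f^n$.

\emph{Axiom {\rm(U)}.} Relative composition in length one does nothing. For either division in (U), the associator is therefore $\{1\}_{\mu f}=1$.
\end{proof}

\section{Homotopy Unbiased Pseudofunctors}

Let $F:(X,\mu)\to(Y,\nu)$ be a morphism of $\SeSp$. We also write $F$ for the induced map $C(X)\to C(Y)$, which commutes with all simplicial operators. Composites and relative composites in $C(Y)$ are formed using $\nu$.

\begin{definition}\label{def:h2F}
Let $h_2(F)$ act as $F$ on objects and hom-categories, with compositors
\[
\pi_f=\{1\}_{F\mu f}:\cmp{Ff}\longrightarrow F\cmp f .
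\]
\end{definition}

This makes sense because $F\mu f$ has spine $Ff$ and long edge $F\cmp f$. By Lemma~\ref{lem:rules}, $\pi_f$ is invertible, and it is an identity when $f$ has length $0$ or $1$.

\begin{lemma}
For every object $v$ of $C_n(X)$ and every $a:f\to Sv$,
\begin{equation}\tag{R4}
F\{a\}_v\cdot\pi_f=\{Fa\}_{Fv}.
\end{equation}
\end{lemma}

\begin{proof}
This is (R2) for the morphism $F\tilde a:F\mu f\to Fv$, whose spine is $Fa$ and whose long edge is $F\{a\}_v$.
\end{proof}

\begin{theorem}\label{thm:psfun}
For every morphism $F$ of $\SeSp$, the data $h_2(F)$ form a pseudofunctor.
\end{theorem}

\begin{proof}
For $b:f\to g$, the rules (R0), (R4) and (R1) give $F\cmp b\cdot\pi_f=\{Fb\}_{F\mu g}=\pi_g\cdot\cmp{Fb}$, so $\pi$ is natural. The unit axiom involves only identities.

For (P), let $u=\mu f$ and $a=1_f$, so that $F\{a\}_u=1$. By (R3), (R4), (R1) and (R4),
\begin{align*}
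F\{a\}_u\cdot F\gamma\cdot\pi\cdot\cmp{\dots,\pi_{f^i},\dots}
&=F\big\{\dots,\{a^i\}_{u^i},\dots\big\}_{u^\circ}\cdot\pi\cdot\cmp{\dots,\pi_{f^i},\dots}\\
&=\big\{\dots,F\{a^i\}_{u^i},\dots\big\}_{Fu^\circ}\cdot\cmp{\dots,\pi_{f^i},\dots}\\
&=\big\{\dots,\{Fa^i\}_{Fu^i},\dots\big\}_{Fu^\circ},
\end{align*}
where $\pi=\pi_{(\cmp{f^1},\dots,\cmp{f^n})}$. By (R4) and (R3), this also equals $F\{a\}_u\cdot\pi_f\cdot\gamma=\{Fa\}_{Fu}\cdot\gamma$.
\end{proof}

We can now state and prove the main result of \cite{Romo}.

\begin{theorem}\label{thm:main}
Definitions~\ref{def:h2} and~\ref{def:h2F} give a functor
\[
h_2:\SeSp\longrightarrow\UBicat .
\]
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:bicat} and~\ref{thm:psfun}, it remains to check identities and composites. On objects and hom-categories this is Proposition~\ref{prop:C}. The identity of $(X,\mu)$ has compositors $\{1\}_{\mu f}=1$. For composable morphisms $F$ and $G$, rule (R4) for $G$ gives
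\[
G\pi^F_f\cdot\pi^G_{Ff}=G\{1\}_{F\mu f}\cdot\pi^G_{Ff}=\{1\}_{GF\mu f}=\pi^{GF}_f.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:choice}
Let $\mu$ and $\nu$ be two choices of sections for a $2$-fold Segal space $X$. There is an isomorphism $h_2(X,\mu)\to h_2(X,\nu)$ in $\UBicat$ that is the identity on objects, $1$-morphisms and $2$-morphisms.
\end{corollary}

\begin{proof}
The map $1_X$ is an isomorphism $(X,\mu)\to(X,\nu)$ in $\SeSp$. Apply $h_2$.
\end{proof}

\subsection{Comparison with Lifted Homotopies}

The proof is complete, but we also check that our functor is the same as Rom\"o's. The objects, hom-categories, compositions and unitors agree by definition, as do the actions of maps on cells. His associators and compositors are defined by homotopies $A\times J\to B$. Here $J$ is the classifying diagram of the category $\{0\cong1\}$, a Segal space whose homotopy category is $\{0\cong1\}$.

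For the compositor, he takes a homotopy $X_{Sp(n)}\times J\to Y_n$ over $Y_{Sp(n)}$ from $\nu_nF$ to $F\mu_n$. For the associator, he takes a homotopy
\[
X_{Sp(r)}\times J\longrightarrow(X_{k_1}\times_{X_0}\dots\times_{X_0}X_{k_n})\times_{X_{Sp(n)}}X_n
\]
over $X_{Sp(r)}$, where the map from the bracketed factor to $X_{Sp(n)}$ takes long edges. It runs from $f\mapsto(\mu f^1,\dots,\mu f^n;\mu(\cmp{f^1},\dots,\cmp{f^n}))$ to $f\mapsto(u^1,\dots,u^n;u^\circ)$, where $u=\mu f$. In both cases he takes the long edge of the $n$-simplex and applies $h_1$.

\begin{proposition}
For any choice of these homotopies, the resulting $2$-morphisms are those of Definitions~\ref{def:h2} and~\ref{def:h2F}.
\end{proposition}

\begin{proof}
Evaluate the homotopies at a string $f$. They are constant on the spine, hence on all vertices, so they give morphisms in $C(Y)$ and $C(X)$ respectively. The first gives $t:\nu Ff\to F\mu f$ with $St=1$, so $t_{0n}=\{1\}_{F\mu f}=\pi_f$. The second gives morphisms $t_i:\mu f^i\to u^i$ with $St_i=1$, and a morphism $t:\mu(\cmp{f^1},\dots,\cmp{f^n})\to u^\circ$ whose spine consists of the long edges of the $t_i$. These long edges are the $\{1\}_{u^i}$, so $t_{0n}=\gamma$.
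\end{proof}

\section{Fundamental Bigroupoids}

We end with the example of \cite{Romo}, an unbiased version of the bigroupoid of \cite{HKK}. For a topological space $U$, let $(X_{n,m})_k$ be the set of continuous maps $\Delta^n\times\Delta^m\times\Delta^k\to U$. The objects of $C_n$ are then the singular $n$-simplices of $U$, and morphisms are represented by homotopies that fix the vertices.

Identify the spine of $\Delta^r$ with the interval $[0,r]$, so that a string of $r$ paths is a map $f:[0,r]\to U$. Precomposition with the retraction $R_r(x_0,\dots,x_r)=\sum_j jx_j$ gives a section $\mu_r$. The composite $\cmp f$ is the path $t\mapsto f(rt)$.

Take a division $0=j_0\le\dots\le j_n=r$ and put $u=fR_r$. Then $u^i=\mu f^i$, so $\gamma=\{1\}_{u^\circ}$ by (R0). Let $\rho:[0,n]\to[0,r]$ send $i$ to $j_i$ and be affine between consecutive integers. We have
\[
\mu(\cmp{f^1},\dots,\cmp{f^n})=f\rho R_n,\qquad u^\circ(x)=f\Big(\sum_i j_ix_i\Big).
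\]
The maps $\rho R_n$ and $x\mapsto\sum_ij_ix_i$ agree on the spine of $\Delta^n$. The straight-line homotopy between them, followed by $f$, therefore represents the lift of the identity. Its long edge represents the associator:
\[
(t,s)\longmapsto f\big((1-s)\rho(nt)+srt\big).
\]
Continuous maps commute with these sections, so by (R0) they induce pseudofunctors whose compositors are identities.

\begin{thebibliography}{99}

\bibitem{CS} D.~Calaque and C.~Scheimbauer, \emph{A note on the $(\infty,n)$-category of cobordisms}, Algebr. Geom. Topol. 19 (2019), 533--655.

\bibitem{Campbell} A.~Campbell, \emph{A homotopy coherent cellular nerve for bicategories}, Adv. Math. 368 (2020); arXiv:1907.01999.

\bibitem{HKK} K.~A.~Hardie, K.~H.~Kamps and R.~W.~Kieboom, \emph{A homotopy bigroupoid of a topological space}, Appl. Categ. Structures 9 (2001), 311--327.

\bibitem{Hermida} C.~Hermida, \emph{Representable multicategories}, Adv. Math. 151 (2000), 164--225.

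\bibitem{Hirschhorn} P.~S.~Hirschhorn, \emph{Model Categories and Their Localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem{JFS} T.~Johnson-Freyd and C.~Scheimbauer, \emph{(Op)lax natural transformations, twisted quantum field theories, and ``even higher'' Morita categories}, Adv. Math. 307 (2017), 147--223.

\bibitem{LP} S.~Lack and S.~Paoli, \emph{2-nerves for bicategories}, $K$-Theory 38 (2008), 153--175; arXiv:math/0607271.

\bibitem{LeinsterMonoids} T.~Leinster, \emph{Up-to-homotopy monoids}, arXiv:math/9912084.

\bibitem{LeinsterThesis} T.~Leinster, \emph{Operads in higher-dimensional category theory}, arXiv:math/0011106.

\bibitem{LeinsterBook} T.~Leinster, \emph{Higher Operads, Higher Categories}, London Math. Soc. Lecture Note Ser. 298, Cambridge Univ. Press, 2004; arXiv:math/0305049.

\bibitem{Porter} T.~Porter, \emph{$\mathcal S$-categories, $\mathcal S$-groupoids, Segal categories and quasicategories}, arXiv:math/0401274.

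\bibitem{Rezk} C.~Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. 353 (2001), 973--1007.

\bibitem{Romo} J.~Rom\"o, \emph{Homotopy bicategories of $2$-fold Segal spaces}, arXiv:2311.11983.

\bibitem{Tam} Z.~Tamsamani, \emph{Sur des notions de $n$-cat\'egorie et $n$-groupo\"ide non strictes via des ensembles multi-simpliciaux}, $K$-Theory 16 (1999), 51--99. Numbering as in arXiv:alg-geom/9512006.

\end{thebibliography}

\end{document}
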